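\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ot}{\tilde{O}}

\title{Load Balancing with Few Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An instance of load balancing is a bipartite graph in which each of $n$ clients must be assigned to an adjacent server so that the largest load is as small as possible. An $\alpha$-sparsifier is a subgraph that preserves the optimum up to a factor $O(\alpha)$, whatever edges are added later. Konrad and Ros\'en (ICALP, 2013) achieved $\alpha=O(n^{1/3})$ with $O(n)$ edges. Assadi, Bernstein, Langley, Lau and Wang (SODA, 2025) showed that $\Ot(n)$ edges force $\alpha\ge n^{1/4-o(1)}$. We prove that $\frac14$ is the correct exponent for coset graphs of abelian groups, the class in which this lower bound arises. For arbitrary graphs we prove that $\frac13$ is not the correct exponent, as $O(n)$ edges suffice for $\alpha=O(n^{0.317})$. We also show that a constant approximation ratio requires $n^{2-o(1)}$ bits of one-way communication, which is optimal up to the $o(1)$ term. Finally, we give a deterministic polynomial-time algorithm that uses one pass and $\Ot(n)$ space and has ratio $O(n^{1/3})$, improving on the ratio $O(\sqrt n)$ of Konrad and Ros\'en.
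\end{abstract}

\section{Introduction}\label{s-intro}

Load balancing is a basic model for distributing jobs over machines when not every machine can process every job. Formally, we are given a bipartite graph $G=(L\cup R,E)$, where $L$ is a set of $n\ge2$ \emph{clients} and $R$ is a set of \emph{servers}. An \emph{assignment}, or \emph{semi-matching}~\cite{HLLT}, maps each client to one of its neighbors. The \emph{load} of a server is the number of clients mapped to it, and $\opt(G)$ is the least possible maximum load. If no client is isolated, then Hall's Theorem gives
\begin{equation}\label{e-hall}
\opt(G)~=~\max_{\emptyset\ne S\subseteq L}\left\lceil \frac{|S|}{|N_G(S)|}\right\rceil ,
\end{equation}
where $N_G(S)$ is the set of neighbors of $S$. Throughout, $|R|$ is polynomially bounded in $n$, the notation $\Ot$ hides powers of $\log n$, and $\log$ has base~$2$.

We are interested in what can be achieved when most of the edges have to be forgotten. In the \emph{one-way communication model} the edges are divided between Alice and Bob. Alice sends one message, after which Bob must output an assignment. In the \emph{one-pass streaming model} the edges arrive in an arbitrary order, and an algorithm with limited memory must output an assignment at the end. A streaming algorithm yields a protocol, as Alice can send the contents of the memory. In both models the natural budget is $\Ot(n)$ bits, the size of the output.

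For a matching $M$, let $L(M)$ denote its set of clients. Following~\cite{ABLLW}, we call a spanning subgraph $F$ of $G$ an \emph{$\alpha$-sparsifier} if
\begin{equation}\label{e-sparse}
|M|~\le~\alpha\,|N_F(L(M))|\qquad\text{for every matching $M$ of $G$.}
\end{equation}
Here $G$ may have isolated clients. Suppose that Alice holds $G$, that Bob holds $G'$, and that $\opt(G\cup G')=k$. Fix an optimal assignment and a set $S\subseteq L$. At most $k|N_{G'}(S)|$ clients of $S$ are assigned along edges of $G'$. The edges used by the other clients of $S$ split into $k$ matchings of $G$, so there are at most $k\alpha|N_F(S)|$ of them. By~(\ref{e-hall}) we obtain
\begin{equation}\label{e-protocol}
\opt(F\cup G')~\le~(\alpha+2)\,\opt(G\cup G').
\end{equation}
Hence Alice may send $F$ instead of $G$.

Konrad and Ros\'en~\cite{KR} obtained a ratio of $O(n^{1/3})$ by sending $2n$ edges. For one pass and $\Ot(n)$ space they obtained a ratio of $O(\sqrt n)$. To our knowledge neither bound has been improved. Assadi, Bernstein, Langley, Lau and Wang~\cite{ABLLW} showed that the communication problem is essentially equivalent to the sparsification problem. They also proved that $\Ot(n)$ bits cannot give a ratio better than $n^{1/4-o(1)}$.

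Their example is essentially the following. Let $L=\mathbb{Z}_2^m$ with $m$ even, and let $D=2^{\lfloor\sqrt m\rfloor}$. A random choice gives sets $P_1,\dots,P_D$, each consisting of $\frac12m$ coordinates, with $|P_i\setminus P_j|\ge \frac14m-m^{3/4}$ for $i\ne j$. For each $j$, a client $x$ has one neighbor of \emph{type} $j$, which is named by $j$ and the coordinates of $x$ outside~$P_j$. The edges of type $j$ split into matchings $M$, one for each value of the coordinates in $P_j$. For $i\ne j$, the clients of $M$ have only $|M|/2^{|P_i\setminus P_j|}$ neighbors of type~$i$. For large $m$, a subgraph with $\Ot(n)$ edges has fewer than $\frac12nD$ edges, so it misses half of some such matching. Applying~(\ref{e-sparse}) to the missing edges of that matching gives $\alpha\ge n^{1/4-o(1)}$. This leaves the following problem.

\smallskip
\noindent
{\it Problem~1.} How well can load balancing be approximated with one message, or in one pass? In particular, are the ratios $n^{1/3}$ and $\sqrt n$ best possible for $\Ot(n)$ bits, and how many bits does a constant ratio require?

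\subsection{Our Results}

Our starting point is an argument from cooperative game theory. Hof, Kern, Kurz and Paulusma~\cite{HKKP} bound the critical threshold value of a graphic simple game by $\frac14n$. They repeatedly remove a vertex set of maximum ratio from a bipartite graph. This produces \emph{well-spread} parts with parameters $\lambda_1\ge\lambda_2\ge\cdots$, and each part contributes a fraction $\lambda_t(1-\lambda_t)\le\frac14$ of its size.

In Section~\ref{s-coset} we carry out this argument in the exponent, with subgroups in place of vertex sets and entropies in place of cardinalities. We prove that every coset graph of an abelian group has a $4n^{1/4}$-sparsifier with $\Ot(n)$ edges. The example above is a coset graph, so this determines the exponent for that class.

In Section~\ref{s-general} we show that part of the argument survives without a group. Every bipartite graph has an $O(n^{0.317})$-sparsifier with $O(n)$ edges, so the ratio $n^{1/3}$ is not optimal for one-way communication.

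In Section~\ref{s-lower} we prove that for every $\varepsilon>0$ there is a $\delta>0$ such that ratio $n^\delta$ requires $n^{2-\varepsilon}$ bits, even with randomization and $O(n)$ servers. Thus the complexity of every constant or polylogarithmic ratio is $n^{2-o(1)}$ on such graphs, in both models.

In Section~\ref{s-algo} we give a deterministic one-pass algorithm with ratio $O(n^{1/3})$ that uses $\Ot(n)$ space and polynomial time. So the ratio $\sqrt n$ is not optimal either.

These results answer the specific questions in Problem~1. We do not determine the exact exponents for arbitrary graphs; see Section~\ref{s-con}.

\subsection{Related Work}

For bipartite graphs, decompositions by expansion ratio also underlie the matching skeleton of Goel, Kapralov and Khanna~\cite{GKK} and the protocols in~\cite{KR}. The version for subgroups that we use is a filtration in the sense of Harder and Narasimhan~\cite{HN}. Lemma~\ref{l-well} is a known discrete Brascamp--Lieb inequality~\cite{Ch,CDKSY}, stated in terms of entropy. We include a short proof by the doubling method of Lieb~\cite{Li} and Geng and Nair~\cite{GN}.

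The obstructions to sparsification were identified in~\cite{ABLLW} by linear programming duality and are called \emph{matching contractors}. The minimax and sampling steps in the proof of Theorem~\ref{t-coset} follow that approach. In Section~\ref{s-general} we use an ordered form of these obstructions, analogous to the ordered Ruzsa--Szemer\'edi graphs of Behnezhad and Ghafari~\cite{BG}.

For constant ratios, the lower bound in~\cite{ABLLW} has the form $n^{1+\Omega(1)}$. Our nearly quadratic bound combines the reduction from that paper with a geometric construction inspired by Alon, Moitra and Sudakov~\cite{AMS}. With several passes much better ratios are possible in $\Ot(n)$ space~\cite{ABL,KR}.

\section{Coset Graphs}\label{s-coset}

Let $\Gamma$ be an abelian group of order $n$ with subgroups $A_1,\dots,A_D$. The corresponding \emph{coset graph} has client set $\Gamma$ and a server $(j,C)$ for each $j$ and each coset $C$ of $A_j$. A client $x$ is joined to $(j,x+A_j)$ by an edge of \emph{type}~$j$. In the example above, $A_j$ consists of the vectors supported on $P_j$.

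All random variables in this paper have finite range, and $H$ denotes Shannon entropy.

\subsection{Well-Spread Groups}

Fix a probability vector $q=(q_1,\dots,q_D)$. For a subgroup $V$ of $\Gamma$, let
\[
f(V)~:=~\sum_j q_j\log|V\cap A_j| .
\]

\noindent
{\bf Definition.} The group $\Gamma$, with the subgroups $A_j$ and the weights $q_j$, is \emph{well-spread} with parameter $\lambda$ if $f(V)\le\lambda\log|V|$ for every subgroup $V$, with equality for $V=\Gamma$.

\smallskip
\noindent
This condition only mentions subgroups, but it controls all distributions.

\begin{lemma}\label{l-well}
Let $\Gamma$ be well-spread with parameter $\lambda$. Then every random variable $X$ with values in $\Gamma$ satisfies $\sum_j q_jH(X\mid X+A_j)\le\lambda H(X)$.
\end{lemma}

\begin{proof}
Let $\Psi(X):=\sum_j q_jH(X\mid X+A_j)-\lambda H(X)$. This is a continuous function of the distribution of $X$, so it attains its maximum. Let $X$ be any maximizer, let $X_1,X_2$ be independent copies of $X$, and put $U:=X_1-X_2$. Then $2H(X)=H(U)+H(X_1\mid U)$, and for each $j$,
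\begin{align*}
2H(X\mid X+A_j)&=H(U,X_1\mid U+A_j,\,X_1+A_j)\\
&\le H(U\mid U+A_j)+H(X_1\mid U,\,X_1+A_j).
\end{align*}
Hence $2\Psi(X)\le\Psi(U)+\sum_u\Pr[U=u]\,\Psi(X_1\mid U=u)$. It follows that $(X_1\mid U=u)$ is a maximizer whenever $\Pr[U=u]>0$.

Now choose a maximizer $X$ whose support $P$ is as small as possible. The support of $(X_1\mid U=u)$ is $P\cap(P+u)$. Thus $P+u=P$ for all $u\in P-P$, which means that $P$ is a coset of a subgroup $V$.

The case $u=0$ shows that squaring and normalizing the probabilities of any maximizer gives another maximizer. Repeating this and passing to the limit, we find that the uniform distribution on the most likely values of $X$ is a maximizer. By the choice of $P$, the variable $X$ is therefore uniform on $P$. So the maximum of $\Psi$ equals $f(V)-\lambda\log|V|\le0$. \qed
\end{proof}

A group need not be well-spread, but it can be cut into well-spread quotients by the greedy procedure of~\cite{HKKP}.

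\begin{proposition}\label{p-decomp}
There are subgroups $\{0\}=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_k=\Gamma$ and numbers $1\ge\lambda_1\ge\dots\ge\lambda_k\ge0$ such that the following holds for each $t\ge1$. The group $V_t/V_{t-1}$, with the subgroups $((A_j\cap V_t)+V_{t-1})/V_{t-1}$ and the weights $q_j$, is well-spread with parameter $\lambda_t$, and $f(V_t)-f(V_{t-1})=\lambda_t\log|V_t/V_{t-1}|$.
\end{proposition}

\begin{proof}
Given $V_{t-1}\ne\Gamma$, let $V_t$ be a subgroup $V\supsetneq V_{t-1}$ that maximizes
\[
\frac{f(V)-f(V_{t-1})}{\log|V/V_{t-1}|},
\]
and let $\lambda_t$ be the maximum. For $V_{t-1}\subseteq V\subseteq V_t$, the modular law gives
\[
V\cap((A_j\cap V_t)+V_{t-1})=(V\cap A_j)+V_{t-1}.
\]
The quotient of this group by $V_{t-1}$ has order $|V\cap A_j|/|V_{t-1}\cap A_j|$. So the function $f$ of the group $V_t/V_{t-1}$ takes the value $f(V)-f(V_{t-1})$ at $V/V_{t-1}$. This shows that $V_t/V_{t-1}$ is well-spread with parameter $\lambda_t\in[0,1]$. If $\lambda_{t+1}>\lambda_t$, then $V_{t+1}$ would have had a larger ratio than $V_t$ in step $t$, a contradiction. \qed
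\end{proof}

Together, the last two results bound the contraction of a random matching.

\begin{corollary}\label{c-quarter}
Let $Z$ be a random variable that determines a nonempty matching $M$ of a coset graph. Given $Z$, let $X$ be uniform on $L(M)$, and let $J$ be the type of the edge of $M$ at $X$. Let $J'$ have the same distribution as $J$ and be independent of $(X,Z)$. Then the server $Y':=(J',X+A_{J'})$ satisfies
\[
\Ex\log|M|~\le~H(Y'\mid Z)+\tfrac14\log n.
\]
\end{corollary}

\begin{proof}
We apply Proposition~\ref{p-decomp} with $q_j:=\Pr[J=j]$. Put
\[
X_t:=X+V_t,\qquad w_t:=\log|V_t/V_{t-1}|,\qquad b_t:=H(X_{t-1}\mid X_t,Z).
\]
By the chain rule, $H(X\mid X+A_j,Z)=\sum_tH(X_{t-1}\mid X_t,X+A_j,Z)$. The cosets $X_t$ and $X+A_j$ together determine $X$ modulo $A_j\cap V_t$, and hence modulo $(A_j\cap V_t)+V_{t-1}$. Once the values of $X_t$ and $Z$ are fixed, $X_{t-1}$ is a translate of a random element of $V_t/V_{t-1}$. Applying Lemma~\ref{l-well} to these conditional distributions gives
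\begin{equation}\label{e-upper}
\sum_jq_jH(X\mid X+A_j,Z)~\le~\sum_t\lambda_tb_t .
\end{equation}

Let $Y:=(J,X+A_J)$ be the partner of $X$ in $M$. As $M$ is a matching, $Y$ and $Z$ determine $X$. A coset of $V_t$ has $|V_t|/|V_t\cap A_j|$ neighbors of type $j$. Therefore
\begin{align}
\sum_{s\le t}b_s=H(X\mid X_t,Z)&\le H(Y\mid X_t)\label{e-match}\\
&\le H(J)+\log|V_t|-f(V_t)=H(J)+\sum_{s\le t}(1-\lambda_s)w_s.\nonumber
\end{align}
We multiply this by $\lambda_t-\lambda_{t+1}\ge0$, where $\lambda_{k+1}:=0$, and sum over $t$. This yields
\begin{equation}\label{e-abel}
\sum_t\lambda_tb_t~\le~\lambda_1H(J)+\sum_t\lambda_t(1-\lambda_t)w_t~\le~H(J)+\tfrac14\log n.
\end{equation}

Finally, $\Ex\log|M|=H(X\mid Z)$, and by the independence of $J'$ we have $H(Y'\mid Z)=H(J)+\sum_jq_jH(X+A_j\mid Z)$. Hence
\[
\Ex\log|M|-H(Y'\mid Z)=\sum_jq_jH(X\mid X+A_j,Z)-H(J).
\]
By~(\ref{e-upper}) and~(\ref{e-abel}) this is at most $\frac14\log n$. \qed
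\end{proof}

\subsection{Sampling the Edges}

We can now prove our first main result.

\begin{theorem}\label{t-coset}
Every coset graph with $n$ clients has a $4n^{1/4}$-sparsifier with $O(n\log^2n)$ edges. With $\Ot(n)$ edges, the exponent $\frac14$ cannot be decreased.
\end{theorem}

\begin{proof}
The second statement follows from the example in Section~\ref{s-intro}. For the first, let $\alpha:=4n^{1/4}$. Let $\mathcal P$ be the set of pairs $(M,T)$, where $M$ is a matching and $T$ is a nonempty set of servers with $|M|>\alpha|T|$. If $\mathcal P$ is empty, then one edge per client suffices, so assume that it is not. Let $e_j(M,T)$ be the fraction of clients of $M$ whose neighbor of type $j$ lies outside $T$.

Let $Z=(M,T)$ have any distribution on $\mathcal P$, and define $J$ and $Y'$ as in Corollary~\ref{c-quarter}. Put
\[
\rho:=\Pr[Y'\notin T]=\sum_j\Pr[J=j]\,\Ex\,e_j(M,T).
\]
Conditioning on whether $Y'\in T$ gives $H(Y'\mid Z)\le1+\Ex\log|T|+\rho\log|R|$. By Corollary~\ref{c-quarter},
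\[
2+\tfrac14\log n~<~\Ex\log\frac{|M|}{|T|}~\le~1+\rho\log|R|+\tfrac14\log n.
\]
So $\rho>1/\log|R|$. As the distribution of $Z$ was arbitrary, the Minimax Theorem gives a single probability vector $q^*$ with
\[
\sum_jq^*_je_j(M,T)\ge1/\log|R|\qquad\text{for all }(M,T)\in\mathcal P.
\]

Let each client independently draw $K:=\lceil\ln(3n|R|)\log|R|\rceil$ types from $q^*$, and let $F$ consist of the corresponding edges. For $(M,T)\in\mathcal P$ with $|M|=r$,
\[
\Pr[N_F(L(M))\subseteq T]~\le~e^{-Kr/\log|R|}~\le~(3n|R|)^{-r}.
\]
This event depends only on the pair $(L(M),T)$. Since $1\le|T|\le r$, there are at most $(n|R|)^r$ such pairs for each $r$. As $\sum_{r\ge1}3^{-r}<1$, some outcome $F$ avoids all these events. Every client has an edge in $F$, so $F$ satisfies~(\ref{e-sparse}). \qed
\end{proof}

\section{Arbitrary Bipartite Graphs}\label{s-general}

Without a group there is no chain of subgroups to condition on. However, inequality~(\ref{e-match}) only uses that $M$ is a matching, and it remains true if $X_t$ is replaced by any other random variable. We will condition on other servers and other matchings at the same client. This leads to the exponent
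\[
\theta~:=~\frac{3-\sqrt3}{4}~=~0.31698\ldots
\]

\begin{lemma}\label{l-entropy}
For every $\varepsilon>0$ there is an integer $D$ with the following property. Let $X$ be a random variable, and let $Y_1,Z_1,\dots,Y_D,Z_D$ be functions of $X$ such that each pair $(Y_j,Z_j)$ determines $X$. Then $H(X\mid Y_i,Z_j)\le(\theta+\varepsilon)H(X)$ for some $i<j$.
\end{lemma}

\begin{proof}
Write $h(W):=H(X\mid W)$. For functions $U,U',W$ of $X$ we have $h(W)-h(W,U)=H(U\mid W)$. Conditioning does not increase entropy, so
\begin{equation}\label{e-super}
h(W,U)+h(W,U')~\le~h(W)+h(W,U,U').
\end{equation}
For $(U,U')=(Y_j,Z_j)$ the last term vanishes.

Suppose that the lemma fails for some $\varepsilon$ and every $D$. Each counterexample has $H(X)>0$. We first remove the dependence on the indices. The \emph{$(p,q)$-value} of indices $i_1<\dots<i_{p+q}$ is
\[
h(Y_{i_1},\dots,Y_{i_p},Z_{i_{p+1}},\dots,Z_{i_{p+q}})/H(X)~\in~[0,1].
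\]
Given $m$, round these values down to multiples of $1/m$. If $D$ is large enough, Ramsey's Theorem gives a set of $m$ indices on which the rounded $(p,q)$-value is constant, for each $(p,q)$ with $p+q\le m$. Let $m$ tend to infinity along a subsequence on which each of these constants converges, and denote the limits by $h_{p,q}$. Then $h_{p,q}\ge0$, $h_{0,0}=1$ and $h_{1,1}\ge\theta+\varepsilon$.

We apply~(\ref{e-super}) with $W$ consisting of $p$ variables $Y_i$ followed by $q$ variables $Z_i$. For $(U,U')$ we take $(Y_j,Z_j)$, $(Y_j,Y_{j'})$ or $(Z_j,Z_{j'})$, where the new indices lie between the two blocks of $W$. In the limit we obtain, for all $p,q\ge0$,
\begin{align}
h_{p+1,q}+h_{p,q+1}&\le h_{p,q},\label{e-a}\\
2h_{p+1,q}&\le h_{p,q}+h_{p+2,q},\label{e-b}\\
2h_{p,q+1}&\le h_{p,q}+h_{p,q+2}.\label{e-c}
\end{align}

Put $u_p:=h_{p,p}$ and $v_p:=h_{p+1,p}+h_{p,p+1}$. Adding~(\ref{e-b}) at $(p,p+1)$ and~(\ref{e-c}) at $(p+1,p)$ gives
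\begin{equation}\label{e-d}
v_p+v_{p+1}~\ge~4u_{p+1}.
\end{equation}
By~(\ref{e-a}) at $(p,p+1)$ and~(\ref{e-b}) at $(p,p+2)$,
\[
h_{p,p+1}~\ge~u_{p+1}+h_{p,p+2}~\ge~u_{p+1}+2h_{p+1,p+2}-u_{p+2}.
\]
Adding the symmetric inequality for $h_{p+1,p}$ gives
\begin{equation}\label{e-e}
v_p~\ge~2u_{p+1}+2v_{p+1}-2u_{p+2}.
\end{equation}

Let $\beta$ be the largest number such that $v_p\ge\beta u_{p+1}$ for all $p\ge0$. It exists because $u_1>0$. By~(\ref{e-a}), $h_{p,q}$ is nonincreasing in both indices, so $\beta\ge2$. From~(\ref{e-e}) and~(\ref{e-d}) we get
\[
v_p~\ge~2u_{p+1}+\Big(2-\frac2\beta\Big)v_{p+1}~\ge~2u_{p+1}+\Big(2-\frac2\beta\Big)(4u_{p+1}-v_p).
\]
Thus $v_p\ge\frac{10\beta-8}{3\beta-2}\,u_{p+1}$ for all $p$. The choice of $\beta$ implies $\beta\ge\frac{10\beta-8}{3\beta-2}$, that is, $3\beta^2-12\beta+8\ge0$. As $\beta\ge2$, it follows that $\beta\ge2+2/\sqrt3=1/\theta$. But $v_0\le1$ by~(\ref{e-a}), so $h_{1,1}\le v_0/\beta\le\theta$, a contradiction. \qed
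\end{proof}

The lemma shows that a greedy procedure takes care of half of the clients.

\begin{proposition}\label{p-half}
Let $\varepsilon$ and $D$ be as in Lemma~\ref{l-entropy}. Let $G$ be a bipartite graph with $n\ge1$ clients, and let $\alpha:=2Dn^{\theta+\varepsilon}$. Then there are a subgraph $F$ with at most $Dn$ edges and a set $L'$ of at most $\frac12n$ clients such that $|M|\le\alpha|N_F(L(M))|$ for every matching $M$ of $G-L'$.
\end{proposition}

\begin{proof}
We choose matchings $M_1,M_2,\dots$ one at a time. At each moment, $F$ is the union of the matchings chosen so far, and $L'$ is the set of clients that lie in $D$ of them. As long as some matching $M$ of $G-L'$ has $|M|>\alpha|N_F(L(M))|$, we choose it as the next matching $M_z$. We let $T_z$ be the set $N_F(L(M_z))$ just before $M_z$ is added. No client is used more than $D$ times, so the procedure stops and $\sum_z|M_z|\le Dn$. It remains to bound the final set $L'$.

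Suppose that $|L'|>\frac12n$, and let $X$ be uniform on $L'$. Let $Z_1<\dots<Z_D$ be the indices of the matchings that contain $X$, and let $Y_j$ be the partner of $X$ in $M_{Z_j}$. Each pair $(Y_j,Z_j)$ determines $X$. For $i<j$ we have $Y_i\in T_{Z_j}$, so $(Y_i,Z_j)$ takes at most $\sum_z|T_z|\le Dn/\alpha$ values. Hence, for all $i<j$,
\[
H(X\mid Y_i,Z_j)~>~\log\frac n2-\log\frac{Dn}{\alpha}~=~(\theta+\varepsilon)\log n~\ge~(\theta+\varepsilon)H(X).
\]
This contradicts Lemma~\ref{l-entropy}. \qed
\end{proof}

\begin{theorem}\label{t-general}
For every fixed $\varepsilon>0$, every bipartite graph with $n$ clients has an $O(n^{\theta+\varepsilon})$-sparsifier with $O(n)$ edges. In particular, there is a deterministic one-way protocol with $O(n\log n)$ bits and approximation ratio $O(n^{0.317})$.
\end{theorem}

\begin{proof}
Let $L_0:=L$. As long as $L_i\ne\emptyset$, apply Proposition~\ref{p-half} to the subgraph induced by $L_i\cup R$, and call the results $F_i$ and $L_{i+1}$. Then $|L_i|\le n/2^i$, so $F:=\bigcup_iF_i$ has at most $2Dn$ edges. Splitting a matching $M$ according to the sets $L_i\setminus L_{i+1}$ gives
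\[
|M|~\le~\sum_{i\ge0}2D(n/2^i)^{\theta+\varepsilon}\,|N_F(L(M))|~=~O(n^{\theta+\varepsilon})\,|N_F(L(M))|.
\]
The statement on protocols follows from~(\ref{e-protocol}) and $\theta<0.317$. \qed
\end{proof}

Theorem~\ref{t-general} bounds communication only. We do not know how to find the matchings in Proposition~\ref{p-half} in polynomial time.

\section{Small Approximation Ratios}\label{s-lower}

With $O(n)$ servers, Alice can send her entire graph in $O(n^2)$ bits. In this section we show that little can be saved if the ratio is to be small. We first construct very dense graphs that consist of contracting matchings. As in~\cite{AMS}, the vertices are lattice points and the main tool is the parallelogram law.

\begin{proposition}\label{p-dense}
For every $\varepsilon\in(0,1)$ there is a $\delta>0$ such that the following holds for all large $n$. There is a bipartite graph with $n$ clients, at most $\frac12n$ servers and at least $n^{2-\varepsilon}$ edges, whose edges are partitioned into matchings $M_z$. Moreover, there are sets of servers $T_z$ such that
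\begin{itemize}
\item every edge outside $M_z$ with a client in $L(M_z)$ has its server in $T_z$; and
\item $\sum_z|M_z|\ge32n^\delta\sum_z|T_z|$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix an integer $c$ with $(2c)^{\varepsilon/3}\ge32$, and put $\delta:=\varepsilon/(3c^2)$. Define $d$ by $(2c)^d\le n<(2c)^{d+1}$, and let $Q:=\{1,\dots,c\}^d$. The clients are the points of $\{1,\dots,2c\}^d$, together with isolated clients to make up the number $n$. The server set $R$ is a maximal subset of $Q$ in which all squared Euclidean distances exceed~$d$. At most $2^d\binom{2d}{d}\le8^d$ integer vectors have squared length at most $d$. Hence $(c/8)^d\le|R|\le c^d\le\frac12n$.

Let $B(s)$ be the number of pairs $(y,z)\in R\times Q$ with $\|y-z\|^2\le s$, and put $K:=64dn^\delta$. Let $i$ be the largest number in $\{0,\dots,c^2\}$ with $B(id)\ge K\,B((i-1)d)$. It exists because $B(-d)=0$. As $B(c^2d)=|R||Q|$, the choice of $i$ gives $B(id)\ge|R||Q|/K^{c^2}$.

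At least half of the pairs counted by $B(id)$ are not counted by $B((i-1)d)$. So for some integer $s$ with $(i-1)d<s\le id$, the number $b$ of pairs with $\|y-z\|^2=s$ is at least $B(id)/(2d)$. It follows that $b\ge32n^\delta B(s-d)$. Since $d=O(\log n)$ and $32^d\le n^{\varepsilon/3}$, it also follows that
\[
b~\ge~\frac{(2c)^{2d}}{32^d\cdot2d\cdot(64d)^{c^2}n^{\varepsilon/3}}~\ge~n^{2-\varepsilon}
\]
for large $n$.

For each of these $b$ pairs $(y,z)$, join the client $y+z$ to the server $y$ and put this edge in $M_z$. Distinct pairs give distinct edges, and each $M_z$ is a matching. Let
\[
T_z:=\{y\in R\mid\|y-z\|^2\le s-d\}.
\]
Then $\sum_z|T_z|=B(s-d)$, which gives the second property. For the first, suppose that a client $y+z$ of $M_z$ has another neighbor $y'\ne y$. That edge comes from the pair $(y',y+z-y')$, so $\|2y'-y-z\|^2=s$. By the parallelogram law,
\[
2\|y'-y\|^2+2\|y'-z\|^2~=~\|2y'-y-z\|^2+\|y-z\|^2~=~2s.
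\]
As $\|y'-y\|^2>d$, we find that $y'\in T_z$. \qed
\end{proof}

\begin{theorem}\label{t-lower}
For every $\varepsilon\in(0,1)$ there is a $\delta>0$ such that every one-way protocol that achieves ratio $n^\delta$ with probability at least $\frac23$ uses $\Omega(n^{2-\varepsilon})$ bits. This holds even with public randomness and at most $2n$ servers. The same bound applies to the space of one-pass streaming algorithms.
\end{theorem}

\begin{proof}
Take the graph of Proposition~\ref{p-dense}. Call $z$, and the edges of $M_z$, \emph{good} if $|M_z|\ge16n^\delta|T_z|$. By the second property, at least half of all edges are good. Let $g\ge\frac12n^{2-\varepsilon}$ be their number.

Replace each server $y$ by two copies $y^0,y^1$. For every edge $e=xy$, choose an independent uniform bit $\sigma_e$ and give Alice the edge $xy^{\sigma_e}$. For a good $z$, consider the input of Bob in which every client outside $L(M_z)$ is joined to a new server of its own. The optimum is then~$1$.

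If the protocol succeeds, at most $2n^\delta|T_z|\le\frac18|M_z|$ clients are assigned to copies of servers in $T_z$. Every other client of $M_z$ uses its edge $e\in M_z$, so its server reveals $\sigma_e$. Bob can therefore read off a guess for each $\sigma_e$ with $e\in M_z$, guessing arbitrarily if the output does not use a copy of $e$. Averaged over all good edges, the guess is correct with probability at least $\frac23\cdot\frac78=\frac7{12}$.

Let $\Pi$ consist of Alice's message and the public random bits, and note that $\Pi$ does not depend on $z$. Let $H_2$ be the binary entropy function. By Fano's inequality and concavity, $\sum_{e\text{ good}}H(\sigma_e\mid\Pi)\le gH_2(\frac7{12})$. The bits $\sigma_e$ are independent of each other and of the public bits. Hence the message has length $\Omega\big((1-H_2(\frac7{12}))g\big)=\Omega(n^{2-\varepsilon})$. \qed
\end{proof}

\section{Algorithmic Aspects}\label{s-algo}

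The constructions in Sections~\ref{s-coset} and~\ref{s-general} need the whole graph. So does the $O(n^{1/3})$ protocol of Konrad and Ros\'en~\cite{KR}. It computes an optimal semi-matching and then a second one for each group of clients that share a server. We keep their two levels, but replace optimal semi-matchings by greedy partial assignments, one for each capacity that is a power of~$2$. A client then never changes its group, and both levels can be built in the same pass.

\begin{theorem}\label{t-stream}
There is a deterministic one-pass algorithm that stores $O(n\log^2n)$ edges, runs in polynomial time and has approximation ratio $O(n^{1/3})$.
\end{theorem}

\begin{proof}
Let $k$ and $\ell$ range over the powers of $2$ between $1$ and $64n$. We maintain partial maps $f_k$ and $g_{k,\ell}$ from $L$ to $R$, which are initially empty. A server $v$ is \emph{$k$-full} if $k$ clients $x$ have $f_k(x)=v$. A pair of servers $(u,v)$ is \emph{$(k,\ell)$-full} if $\ell$ clients $x$ have $(f_k(x),g_{k,\ell}(x))=(u,v)$. An arriving edge $xv$ is processed in two steps.
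\begin{enumerate}
\item For each $k$: if $f_k(x)$ is undefined and $v$ is not $k$-full, set $f_k(x):=v$.
\item For each $k,\ell$: if $f_k(x)$ is defined, $g_{k,\ell}(x)$ is undefined and $(f_k(x),v)$ is not $(k,\ell)$-full, set $g_{k,\ell}(x):=v$.
\end{enumerate}
Let $F$ consist of the $O(n\log^2n)$ edges used by these maps. At the end of the stream we compute an optimal assignment in $F$. By~(\ref{e-protocol}), it suffices to show that $F$ is a $(128n)^{1/3}$-sparsifier.

Let $M$ be a matching of size $r\ge1$, let $T:=N_F(L(M))$, and put $t:=|T|$. We may assume that $t\le r$. Below, fullness refers to the end of the stream. A server or pair that is not full then was never full.

Choose $k$ with $4n/r\le k<8n/r$. At most $n/k\le\frac14r$ servers are $k$-full. So at least $\frac34r$ edges $xv\in M$ have a server $v$ that is not $k$-full. For each of them, $f_k(x)$ is defined by the end of Step~1 for that edge, and $f_k(x)\in T$. In particular, $kt\ge\frac34r$.

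We can therefore choose $\ell$ with $4kt/r\le\ell<8kt/r$. At most $kt$ clients are mapped into $T$ by $f_k$. Hence at most $kt/\ell\le\frac14r$ pairs $(u,v)$ with $u\in T$ are $(k,\ell)$-full. The edges $xv$ considered above have distinct servers, so they give distinct pairs $(f_k(x),v)$. For at least $\frac12r$ of them this pair is not full, and then $g_{k,\ell}(x)$ is defined by the end of Step~2 for that edge.

Each of these clients has $(f_k(x),g_{k,\ell}(x))\in T\times T$, and no pair is taken by more than $\ell$ clients. Thus
\[
\frac r2~\le~\ell t^2~<~\frac{8kt^3}{r}~<~\frac{64nt^3}{r^2},
\]
which gives $r<(128n)^{1/3}t$. \qed
\end{proof}

\section{Conclusions}\label{s-con}

With $\Ot(n)$ bits, the best exponent of the approximation ratio now lies between $\frac14$ and $\frac{3-\sqrt3}{4}$ for one-way communication, and between $\frac14$ and $\frac13$ for one-pass streaming. Closing these two gaps remains open. The first would be closed if Lemma~\ref{l-entropy} held with $\frac14$ in place of $\theta$. On the other hand, Theorem~\ref{t-coset} shows that a better lower bound for sparsifiers cannot come from coset graphs. It is also open whether an exponent below $\frac13$ can be achieved in polynomial time.

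\end{document}
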